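\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mf}{\mathring{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AND}{\quad\text{and}\quad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[The sharp threshold in a reduced Jeans model]{The sharp stability threshold for blowups in a reduced model of nonlinear Jeans instability}
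\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Liu proposed the equation
\[
\Box\varrho+\frac at\partial_t\varrho-\frac b{t^2}\varrho(1+\varrho)-\frac{c-k}{1+\varrho}(\partial_t\varrho)^2=kF(t)
\]
on $\Tbb^n$ as a reduced model of the nonlinear Jeans instability. He proved that its homogeneous blowup solution $f$ is stable when $a>1$, $1<c<3/2$ and $k$ lies in a certain bounded interval. We find the optimal range. For all real $a,c$, all $b>0$ and all positive data, $f$ blows up in finite time, and we compute the rate. There is an explicit threshold $k_*(c)$ such that $f$ is asymptotically stable for $k>k_*$, with a sharp decay exponent, and unstable for $k\le k_*$. At the endpoint $k=k_*$ with $c>11/8$ the linearized equation has no growing mode, and the instability comes from a nonlinear resonance with null rays. In this case alone we need $n\ge2$. For the physical parameters, stability holds in every dimension if and only if $k>1/6$.
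\end{abstract}

\maketitle

\section{Introduction}

The Jeans instability \cite{Jeans} is the mechanism by which self-gravity turns a small excess of density into a large one. In an expanding Newtonian universe, linear theory predicts that the density contrast grows like $t^{2/3}$ \cite{Bonnor}, but it says nothing once the contrast is large. To study that regime, Liu \cite{Liu} introduced the reduced model
\begin{gather}
\Box\varrho+\frac at\partial_t\varrho-\frac b{t^2}\varrho(1+\varrho)-\frac{c-k}{1+\varrho}(\partial_t\varrho)^2=kF(t),\label{e:main}\\
\varrho|_{t=t_0}=\mathring\varrho\AND\partial_t\varrho|_{t=t_0}=\mathring\varrho_0,\label{e:data}
\end{gather}
for $t\ge t_0>0$ and $x\in\Tbb^n$. Here
\[
\Box=\partial_t^2-\frac{m^2f_0^2}{(1+f)^2}\Delta,\qquad F=\frac{f_0^2}{1+f},\qquad f_0=\partial_tf,
\]
and the \emph{reference solution} $f(t)$ is defined by
\begin{equation}\label{e:ode}
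\partial_t^2f+\frac atf_0-\frac b{t^2}f(1+f)-\frac{cf_0^2}{1+f}=0,\qquad f(t_0)=\mf>0,\quad f_0(t_0)=\mf_0>0.
\end{equation}
The function $\varrho=f$ solves \eqref{e:main} for every $k$. The values coming from the Euler--Poisson system are $(a,b,c)=(4/3,2/3,4/3)$.

Let $[t_0,t_m)$ be the maximal interval of existence of $f$. The distance between $\varrho$ and $f$ is measured by
\[
\D_s(t)=\Bigl\|\frac{\varrho(t)}{f(t)}-1\Bigr\|_{H^s}+\Bigl\|\frac{\partial_t\varrho(t)}{f_0(t)}-1\Bigr\|_{H^s}+\Bigl\|\frac{m\nabla\varrho(t)}{1+f(t)}\Bigr\|_{H^s}.
\]
Theorems 1.1 and 1.2 of \cite{Liu} assume
\begin{equation}\label{e:old}
a>1,\quad b>0,\quad 1<c<\tfrac32,\quad |k-3c|<\sqrt{16c-10}.
\end{equation}
The first shows that $f\to\infty$ as $t\to t_m$, and that $t_m<\infty$ if $(c-1)t_0\mf_0>(a-1)(1+\mf)$. The second shows, for integers $s\ge n/2+3$, that $\D_s(t)$ stays small on $[t_0,t_m)$ if $\D_s(t_0)$ is sufficiently small.

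The source $kF$ is there to make all nearby solutions blow up at the same time $t_m$. We determine exactly how strong it must be. From now on \emph{$a,c,k,m$ are arbitrary real numbers and $b>0$}. We prove the following.

(1) The time $t_m$ is always finite, and $f$ has an explicit blowup rate.

(2) For $k$ above an explicit threshold $k_*(c)$, nearby solutions satisfy $\varrho/f\to1$ at a power rate. No upper bound on $k$ is needed.

(3) For $k\le k_*(c)$ the conclusion of Liu's stability theorem is false. The endpoint is included, with one exception in dimension $n=1$ (Remark \ref{r:open}).

The \emph{basic idea} is to use $\ln(1+f)$ as the time variable. The relative perturbation then solves a Klein--Gordon equation whose damping and mass have explicit limits, and $k>k_*$ means that both limits are positive. The main difficulty is the endpoint at which the damping tends to zero and the mass stays positive.

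\subsection{Main theorems}
Set
\begin{equation}\label{e:star}
h_*=\max\{\tfrac32-c,0\},\qquad\gamma_*=2k+1-c+h_*,\qquad\mu_*=k-h_*,
\end{equation}
and let $-\lambda_*$ be the largest real part of a root of $z^2+\gamma_*z+\mu_*$. The threshold is
\begin{equation}\label{e:kstar}
k_*=\max\Bigl\{h_*,\frac{c-1-h_*}2\Bigr\}=
\begin{cases}
3/2-c,&c\le11/8,\\
c-5/4,&11/8\le c\le3/2,\\
(c-1)/2,&c\ge3/2.
\end{cases}
\end{equation}
Thus $k>k_*$ if and only if $\gamma_*>0$ and $\mu_*>0$, that is, if and only if $\lambda_*>0$.

\begin{definition}\label{d:stable}
The solution $f$ is \emph{$H^s$-stable} if there are $\delta,M>0$ such that all smooth data with $\D_s(t_0)\le\delta$ yield solutions on $[t_0,t_m)$ with $\D_s(t)\le M$ for all $t$.
\end{definition}

This notion is weaker than Lyapunov stability. It is also weaker than the conclusion of \cite[Theorem 1.2]{Liu}, in which $M<1$. Its failure therefore rules out both.

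\begin{theorem}\label{t:ode}
For all $\mf,\mf_0>0$, the function $f$ is increasing and $t_m<\infty$. As $t\to t_m$,
\[
f(t)\sim
\begin{cases}
(6-4c)\,b^{-1}t_m^2\,(t_m-t)^{-2},&c<3/2,\\
b^{-1}t_m^2\,(t_m-t)^{-2}\,|\ln(t_m-t)|^{-1},&c=3/2,\\
C_f\,(t_m-t)^{-1/(c-1)},&c>3/2,
\end{cases}
\]
where $C_f>0$ is a constant. Moreover $(t_m-t)f_0/f\to p$, where $p=2$ for $c\le3/2$ and $p=1/(c-1)$ for $c>3/2$.
\end{theorem}

\begin{theorem}\label{t:stable}
Let $s>n/2$ be real.
\begin{enumerate}
\item Suppose $k>k_*$ and $0<\lambda<\lambda_*$. There are $\delta,C>0$ such that, if $\D_s(t_0)\le\delta$, then \eqref{e:main}--\eqref{e:data} has a unique solution with $(\varrho,\partial_t\varrho,m\nabla\varrho)\in C([t_0,t_m);H^s)$ and $1+\varrho>0$. It satisfies
\begin{equation}\label{e:decay}
\D_s(t)\le C(1+f(t))^{-\lambda}\,\D_s(t_0),\qquad t_0\le t<t_m.
\end{equation}
In particular $\varrho/f\to1$ and $\partial_t\varrho/f_0\to1$ uniformly on $\Tbb^n$. The solution is $C^2$ if $s>n/2+2$.
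\item For every $k\in\Rbb$ and $\lambda>\lambda_*$, there are no $\delta,C>0$ for which \eqref{e:decay} holds whenever $\D_s(t_0)\le\delta$, even among constant data.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:unstable}
Let $s>n/2$ be real.
\begin{enumerate}
\item Suppose $c<3/2$ and $k\le3/2-c$. There are constant data arbitrarily close to $(\mf,\mf_0)$ for which $\varrho$ tends to $+\infty$ at a time strictly less than $t_m$.
\item Suppose $m\ne0$, $c>11/8$ and $k<k_*$. Then $f$ is not $H^s$-stable.
\item Suppose $m\ne0$, $c>11/8$, $k=k_*$ and $n\ge2$. Then $f$ is not $H^s$-stable.
\end{enumerate}
\end{theorem}

The condition $m\ne0$ says that the spatial part of $\Box$ is nondegenerate. The last two theorems give the following classification.

\begin{corollary}\label{c:iff}
Let $m\ne0$ and $s>n/2$, and suppose that $n\ge2$ or $c\le11/8$. Then $f$ is $H^s$-stable if and only if $k>k_*$.
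\end{corollary}

\begin{remark}
For $1<c<3/2$ we have $k_*<\frac12<3c-\sqrt{16c-10}$. For $c=4/3$, the interval $0.63\ldots<k<7.36\ldots$ in \eqref{e:old} is replaced by the exact range $k>1/6$. Since $k_*\ge1/8$ for every $c$, stability never survives the removal of the source term when $m\neq0$.
\end{remark}

\begin{remark}\label{r:open}
For $m\ne0$, the only case in which we do not decide $H^s$-stability is $n=1$, $c>11/8$, $k=k_*$. By Theorem \ref{t:stable}, the stronger property that \eqref{e:decay} holds for some $\lambda>0$ is equivalent to $k>k_*$ without exception. Parts (2) and (3) of Theorem \ref{t:unstable} concern Sobolev norms, and we make no claim there about the growth of $\sup|\varrho/f-1|$.
\end{remark}

\subsection{Overviews and outlines}
In \S\ref{s:ode} we prove Theorem \ref{t:ode} and find the asymptotics of the one function $h$ that enters the perturbation equation. In \S\ref{s:pert} we derive that equation and prove Theorems \ref{t:stable} and \ref{t:unstable}(1).

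In \S\ref{s:ray} we show that stability bounds the amplification of short waves along every null ray of every small solution. Applied to $f$ itself, this gives Theorem \ref{t:unstable}(2). In \S\ref{s:crit} we construct, for $k=k_*$, a small solution that violates the bound. It consists of a homogeneous oscillation and a wave travelling along the $x^1$-axis. Their interaction produces a pattern that moves more slowly than the null rays. When $n\ge2$, an oblique ray can keep pace with this pattern and is amplified for a long time.

\subsection{Related works}
The closest work is \cite{Liu}, which uses the Fuchsian method of \cite{Oliynyk,BOO}. The restriction on $k$ in \eqref{e:old} comes from requiring the symmetric part of a coefficient matrix to be positive in a fixed basis. The limit $h\to3/2-c$ in Lemma \ref{l:h} is, for $a>1$ and $1<c<3/2$, equivalent to the limit of the function $\chi$ found in \cite[\S2]{Liu}. Liu \cite{LiuQ} and Liu and Shi \cite{LS} study different, quasilinear equations on $\Rbb^n$ without a source term. They use the same reference ODE with $c=4/3$, and obtain finite-time blowup under an extra condition on the data. For the physical parameters, \eqref{e:ode} is the classical spherical collapse model, which can be solved parametrically \cite{Peebles}. Stability of ODE-type blowup for other wave equations, where the blowup time is allowed to move, is proved in \cite{Speck,KL}.

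The tools in \S\ref{s:ray}--\S\ref{s:crit} have well-known origins. Energy estimates along rays by geometric optics go back to Ralston \cite{Ralston} and Rauch and Taylor \cite{RT}. Koch \cite{Koch} showed for perfect fluids that nonlinear stability in a strong norm limits growth along trajectories, and Proposition \ref{p:ray} is in that spirit. The error estimate in \S\ref{s:crit} uses Shatah's normal form \cite{Shatah}, as in the justification of modulation equations \cite{Schneider}. At $k=k_*$, $c>11/8$, the limiting equation is a reversible derivative wave equation. Equations of this type can have many quasi-periodic solutions \cite{BBP}.

\subsection{Notations}
We take $\Tbb^n=(\Rbb/2\pi\Zbb)^n$. A different period only rescales $m$. The norm of $H^s$ is defined with the Fourier weight $(1+|\xi|^2)^{s/2}$. For a function $v(\tau,x)$ we write
\[
\|v(\tau)\|_{X^s}^2=\|v(\tau)\|_{H^s}^2+\|v_\tau(\tau)\|_{H^s}^2+m^2\|\nabla v(\tau)\|_{H^s}^2.
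\]
The letter $C$ denotes a positive constant that may change from line to line.

\section{The analysis of the reference solutions}\label{s:ode}

We introduce
\begin{equation}\label{e:tau}
r=\ln t,\qquad\tau=\ln(1+f),\qquad P=\frac{d\tau}{dr}=\frac{tf_0}{1+f},\qquad h=\frac{be^\tau}{P^2},
\end{equation}
and $\tau_0=\ln(1+\mf)>0$. Equation \eqref{e:ode} becomes
\begin{equation}\label{e:P}
\frac{dP}{dr}=(1-a)P+b(e^\tau-1)+(c-1)P^2.
\end{equation}

\begin{lemma}\label{l:finite}
We have $t_m<\infty$, and $\tau$ is an increasing diffeomorphism from $[t_0,t_m)$ onto $[\tau_0,\infty)$. Moreover $P\ge C^{-1}e^{\tau/2}$.
\end{lemma}

\begin{proof}
The function $Q=e^{(1-c)\tau}P$ satisfies
\[
\frac{dQ}{dr}=(1-a)Q+b(e^\tau-1)e^{(1-c)\tau}.
\]
So $Q$ stays positive as long as $\tau>0$. It follows that $P>0$ and $\tau\ge\tau_0$ on $[t_0,t_m)$.

Suppose $\tau$ is bounded. Then the last term above lies between two positive constants. If $t_m<\infty$, then $Q$ is bounded and the solution continues past $t_m$. If $t_m=\infty$, then $\liminf Q>0$, so $\tau$ is unbounded. Both are contradictions, and hence $\tau\to\infty$. By \eqref{e:P}, $d^2\tau/dr^2\ge be^\tau-C(1+P^2)$. Lemma \ref{l:ric} gives the remaining claims.
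\end{proof}

From now on $P$ and $h$ are regarded as functions of $\tau$.

\begin{lemma}\label{l:h}
There are $\delta_0>0$ and $K_0\in\Rbb$ such that, as $\tau\to\infty$,
\begin{equation}\label{e:h}
h=h_*+\kappa+O(e^{-\delta_0\tau}),\qquad
\kappa(\tau):=\begin{cases}0,&c\ne3/2,\\(2\tau+K_0)^{-1},&c=3/2.\end{cases}
\end{equation}
If $c>3/2$, then $e^{(2c-3)\tau}h$ has a finite positive limit.
\end{lemma}

\begin{proof}
By \eqref{e:P}, the function $H=1/h$ satisfies
\[
\frac{dH}{d\tau}=\Bigl(2c-3+\frac{2(1-a)}P\Bigr)H+2(1-e^{-\tau}).
\]
Put $K=H\exp\bigl(\int_\tau^\infty2(1-a)P^{-1}\bigr)$. Lemma \ref{l:finite} gives $K=H(1+O(e^{-\tau/2}))$ and
\[
K'=(2c-3)K+G,\qquad G>0,\qquad G=2+O(e^{-\tau/2}).
\]
If $c<3/2$, then $K\to2/(3-2c)=1/h_*$ exponentially fast. If $c=3/2$, then $K=2\tau+K_0+O(e^{-\tau/2})$. If $c>3/2$, then $e^{-(2c-3)\tau}K$ increases to a finite positive limit.
\end{proof}

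\begin{proof}[Proof of Theorem \ref{t:ode}]
Only the rates remain to be proved. By Lemma \ref{l:h}, $P=(b/h)^{1/2}e^{\tau/2}$ is asymptotic to a constant multiple of $e^{\tau/2}$, $\tau^{1/2}e^{\tau/2}$ or $e^{(c-1)\tau}$ in the three cases. Hence
\[
\frac{t_m-t}{t_m}\sim\ln\frac{t_m}t=\int_\tau^\infty\frac{d\tau'}{P(\tau')}\sim\frac p{P(\tau)}.
\]
This gives $(t_m-t)f_0/f\to p$ and the rate for $c>3/2$. For $c\le3/2$ it gives
\[
f\sim e^\tau=\frac{hP^2}b\sim\frac{4h\,t_m^2}{b(t_m-t)^2}.
\]
Finally, $4h\to6-4c$ if $c<3/2$, while $4h\sim2/\tau\sim|\ln(t_m-t)|^{-1}$ if $c=3/2$.
\end{proof}

\section{The analysis of the perturbed solutions}\label{s:pert}

\subsection{The perturbation equation}
Put $Y=1+\varrho$. Using $\partial_t=(P/t)\partial_\tau$ and \eqref{e:P}, and dividing \eqref{e:main} by $(P/t)^2$, we obtain
\[
Y_{\tau\tau}-m^2\Delta Y+\bigl(c-1+(1-e^{-\tau})h\bigr)Y_\tau-he^{-\tau}Y(Y-1)-(c-k)\frac{Y_\tau^2}Y=ke^\tau.
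\]
We substitute $Y=e^\tau(1+v)$, that is, $v=(\varrho-f)/(1+f)$. The result is
\begin{equation}\label{e:v}
v_{\tau\tau}-m^2\Delta v+\gamma(\tau)v_\tau+\mu(\tau)v=h(\tau)v^2+\alpha\frac{v_\tau^2}{1+v}\qquad\text{on }[\tau_0,\infty)\times\Tbb^n,
\end{equation}
where
\begin{equation}\label{e:coef}
\gamma=2k+1-c+(1-e^{-\tau})h,\qquad\mu=k-h,\qquad\alpha=c-k.
\end{equation}
By Lemma \ref{l:h},
\begin{equation}\label{e:asym}
\gamma=\gamma_*+\kappa+O(e^{-\delta_0\tau})\AND\mu=\mu_*-\kappa+O(e^{-\delta_0\tau}).
\end{equation}
Moreover,
\[
\frac\varrho f-1=\Bigl(1+\frac1f\Bigr)v,\qquad\frac{\partial_t\varrho}{f_0}-1=v+v_\tau,\qquad\frac{\nabla\varrho}{1+f}=\nabla v.
\]
Thus $\D_s(t)$ and $\|v(\tau)\|_{X^s}$ are equivalent, uniformly in time. The local theory for \eqref{e:v} is recalled in Appendix \ref{s:app}.

\subsection{Proof of Theorem \ref{t:stable}}
\underline{(1) Decay.} Fix $\lambda'\in(\lambda,\lambda_*)$ and put $z=e^{\lambda'\tau}v$. Then
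\[
z_{\tau\tau}-m^2\Delta z+(\gamma_*-2\lambda')z_\tau+\mu'z=e^{\lambda'\tau}\Bigl[(\gamma_*-\gamma)v_\tau+(\mu_*-\mu)v+hv^2+\frac{\alpha v_\tau^2}{1+v}\Bigr],
\]
where $\mu'=\lambda'^2-\gamma_*\lambda'+\mu_*$. The roots of $X^2+(\gamma_*-2\lambda')X+\mu'$ have negative real parts, so $\gamma_*-2\lambda'>0$ and $\mu'>0$. Therefore
\[
E=\bigl(\|z_\tau\|_{H^s}^2+m^2\|\nabla z\|_{H^s}^2+\mu'\|z\|_{H^s}^2\bigr)^{1/2}
\]
is equivalent to $e^{\lambda'\tau}\|v\|_{X^s}$. Since $H^s$ is an algebra, the energy identity gives
\[
E'\le C\bigl(|\gamma-\gamma_*|+|\mu-\mu_*|+\eps_0\bigr)E
\]
as long as $\|v\|_{X^s}\le\eps_0$, where $C$ is independent of the small number $\eps_0$. Choose $\eps_0$ with $C\eps_0\le(\lambda'-\lambda)/2$. The other two terms in the bracket tend to zero, so Gr\"onwall's inequality yields
\[
\|v(\tau)\|_{X^s}\le Ce^{-\lambda\tau}\|v(\tau_0)\|_{X^s}.
\]
For small data the right side is below $\eps_0/2$. Hence the solution is global and \eqref{e:decay} holds. The $C^2$ regularity follows from the Sobolev embedding and the equation.

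\underline{(2) Sharpness.} Suppose \eqref{e:decay} holds for small constant data and some $\lambda>\lambda_*$. Differentiating with respect to the data at zero, we see that every solution of $y''+\gamma y'+\mu y=0$ satisfies $|y|+|y'|=O(e^{-\lambda\tau})$.

If $\lambda_*=\gamma_*/2$, this is impossible, because the Wronskian has size $e^{-\gamma_*\tau+o(\tau)}$. Otherwise the roots of $X^2+\gamma_*X+\mu_*$ are real and distinct, and we can pick $\lambda'\in(\lambda_*,\lambda)$ with $\lambda'^2-\gamma_*\lambda'+\mu_*<0$. The function $z=e^{\lambda'\tau}y$ solves
\[
z''+(\gamma-2\lambda')z'=-(\lambda'^2-\gamma\lambda'+\mu)z.
\]
The coefficient of $z$ on the right is positive for large $\tau$. So there is a solution $z$ that is eventually positive and increasing, which contradicts $z\to0$.\qed

\subsection{Proof of Theorem \ref{t:unstable}(1)}
Here $h_*>0$, $\mu_*\le0$ and $\kappa=0$. We consider solutions $v(\tau)$ that do not depend on $x$. Choose $\delta_1\in(0,\delta_0)$ with $\delta_1\ne\gamma_*$, and put
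\[
\beta=\operatorname{sgn}(\gamma_*-\delta_1)e^{-\delta_1\tau},\qquad S=v'+\beta v.
\]
At a point where $v>0$ and $S=0$, equation \eqref{e:v} gives
\[
S'=v\bigl[(\gamma-\delta_1)\beta-\beta^2-\mu\bigr]+v^2\Bigl[h+\frac{\alpha\beta^2}{1+v}\Bigr].
\]
By \eqref{e:h} and \eqref{e:asym}, both brackets are positive for $\tau\ge\tau_1$, where $\tau_1$ does not depend on $v$. Also, $u=v\exp(-\int_\tau^\infty\beta)$ increases while $S>0$. Thus the region $\{v>0,\ S>0\}$ is forward invariant after $\tau_1$. The flow from $\tau_0$ to $\tau_1$ is a local diffeomorphism fixing the origin, so arbitrarily small data lie in this region at time $\tau_1$.

Take such a solution, with maximal time $\tau_2\le\infty$. Since $u$ increases, $v$ has a limit in $(0,\infty]$ as $\tau\to\tau_2$. Suppose the limit is finite. The function $w=\int_0^v(1+y)^{-\alpha}dy$ satisfies
\[
w''+\gamma w'=(1+v)^{-\alpha}v(hv-\mu).
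\]
If $\tau_2<\infty$, then $w'$ is bounded and the solution continues, which is impossible. If $\tau_2=\infty$, the right side has a positive limit, while $w'$ is integrable because $u'$ and $\beta$ are. Integrating the equation gives $w'\to\infty$, which is again impossible.

Hence $v\to\infty$. The function $\phi=\ln(1+v)$ satisfies
\[
\phi''=-\gamma\phi'+(\alpha-1)\phi'^2+\frac v{1+v}(hv-\mu)\ge C^{-1}e^\phi-C(1+\phi'^2)
\]
near $\tau_2$, so $\tau_2<\infty$ by Lemma \ref{l:ric}. Therefore $\varrho=e^\tau(1+v)-1$ blows up before $t_m$.\qed

\section{Amplification along null rays}\label{s:ray}

In this section and the next, $m\ne0$ and $s>n/2$. We assume that $f$ is $H^s$-stable, which means the following:
\begin{itemize}
\item[(H)] There are $\delta,M>0$ such that all smooth data with $\|v(\tau_0)\|_{X^s}\le\delta$ yield solutions of \eqref{e:v} on $[\tau_0,\infty)$ with $\|v(\tau)\|_{X^s}\le M$.
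\end{itemize}

\begin{proposition}\label{p:ray}
Assume \textup{(H)}. Let $v$ be a smooth solution with $\|v(\tau_0)\|_{X^s}\le\delta/2$, and put $\phi=\ln(1+v)$. For all $T\ge\tau_0$, $x\in\Tbb^n$ and unit vectors $\theta\in\Rbb^n$,
\begin{equation}\label{e:ray}
\int_{\tau_0}^T\Bigl(\alpha\,\phi_\tau(\tau,x+m\tau\theta)-\frac{\gamma(\tau)}2\Bigr)d\tau\le\ln\frac{2^{s+3}M}\delta.
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume that $\theta$ is parallel to an integer vector. Let $N\to\infty$ through values with $N\theta\in\Zbb^n$. Constants in this proof may depend on $v$, $T$ and the function $A$ below, but not on $N$.

The linearization of \eqref{e:v} at $v$ is
\[
\mathcal L=\partial_\tau^2-m^2\Delta+\Gamma\partial_\tau+Q,\qquad\Gamma=\gamma-2\alpha\phi_\tau,
\]
with a smooth coefficient $Q$. Let $A$ be a smooth real solution of
\[
(\partial_\tau+m\theta\cdot\nabla)A=-\tfrac12\Gamma A,\qquad\|A(\tau_0)\|_{L^2}=1,
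\]
and put $\zeta=N^{-1}A\cos\bigl(N(\theta\cdot x-m\tau)\bigr)$. The terms of order $N$ and $1$ in $\mathcal L\zeta$ cancel, so $\mathcal L\zeta=O(N^{-1})$ uniformly on $[\tau_0,T]\times\Tbb^n$. For $\sigma=0$ and $\sigma=s$ we have
\[
\|\zeta(\tau)\|_{X^\sigma}=N^\sigma\bigl(|m|\,\|A(\tau)\|_{L^2}+o(1)\bigr).
\]
The part of $\zeta$ at frequencies $|\xi|<N/2$ tends to zero in $X^0$.

Let $\eps=\delta/(4|m|)$, and let $\tilde v$ be the solution with the same data at $\tau_0$ as $v+\eps N^{-s}\zeta$. For large $N$, (H) applies to $\tilde v$. Hence $w=\tilde v-v$ satisfies $\|w\|_{X^s}\le2M$. As long as $|w|+|w_\tau|\le\frac12\min_{[\tau_0,T]\times\Tbb^n}(1+v)$, Taylor's formula gives
\begin{equation}\label{e:Lw}
|\mathcal Lw|\le C(w^2+w_\tau^2),
\end{equation}
and the energy estimate gives $\|w\|_{X^0}\le CN^{-s}$. By interpolation, $w\to0$ in $X^{s'}$ for $n/2<s'<s$. So $w$ and $w_\tau$ tend to zero uniformly, and by continuity these estimates hold on all of $[\tau_0,T]$.

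Now \eqref{e:Lw} shows that $\|\mathcal Lw\|_{L^2}=o(N^{-s})$. A second energy estimate gives
\[
\|(w-\eps N^{-s}\zeta)(T)\|_{X^0}=o(N^{-s}).
\]
Keeping only the frequencies $|\xi|\ge N/2$, we obtain
\[
2M\ge\|w(T)\|_{X^s}\ge2^{-s}\eps|m|\,\|A(T)\|_{L^2}-o(1).
\]
Thus $\|A(T)\|_{L^2}\le2^{s+3}M/\delta$. If $\mathcal I(x)$ denotes the left side of \eqref{e:ray}, then
\[
\|A(T)\|_{L^2}^2=\int_{\Tbb^n}A(\tau_0,x+m\tau_0\theta)^2e^{2\mathcal I(x)}dx.
\]
Letting $A(\tau_0)^2$ concentrate at a point proves \eqref{e:ray}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unstable}(2)]
For $c>11/8$, the condition $k<k_*$ means $\gamma_*<0$. Then \eqref{e:ray} fails for $v=0$ and large $T$, so (H) is false.
\end{proof}

The next lemma is the only place where we use $n\ge2$.

\begin{lemma}\label{l:fourier}
Assume \textup{(H)}, $n\ge2$, $\gamma_*=0$ and $\alpha>0$. Let $v$ be as in Proposition \ref{p:ray}. Suppose that $v$ depends only on $\tau$ and $x^1$, and that $|v|\le1/2$ for $\tau\le T_2$. For an integer $j\ge1$ put
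\[
g(\tau)=\frac1{2\pi}\int_0^{2\pi}\ln\bigl(1+v(\tau,x^1)\bigr)e^{-ijx^1}dx^1.
\]
Then, for $\tau_0\le T_1\le T_2$ and $|\nu|\le|m|j$,
\begin{equation}\label{e:fourier}
|\nu|\,\Bigl|\int_{T_1}^{T_2}g(\tau)e^{-i\nu\tau}d\tau\Bigr|\le C\ln(2+T_2),
\end{equation}
where $C$ is independent of $v,\nu,T_1,T_2$.
\end{lemma}

\begin{proof}
Since $n\ge2$, there is a unit vector $\theta$ with $m\theta^1=-\nu/j$. For $T\le T_2$ let
\[
J(x^1)=\int_{\tau_0}^T\phi_\tau(\tau,x^1-\nu\tau/j)\,d\tau.
\]
By \eqref{e:asym}, $|\gamma|\le C/(1+\tau)$, so \eqref{e:ray} gives $J\le C\ln(2+T)$. The mean of $J$ equals the mean of $\phi(T)-\phi(\tau_0)$, and is therefore bounded. Together these facts give $\|J\|_{L^1}\le C\ln(2+T)$.

The $j$-th Fourier coefficient of $J$ is $\int_{\tau_0}^Tg'e^{-i\nu\tau}d\tau$. Integrate by parts, use $|g|\le\ln2$, and subtract the results for $T=T_1$ and $T=T_2$.
\end{proof}

\section{The critical case}\label{s:crit}

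We now prove Theorem \ref{t:unstable}(3). Let $c>11/8$, $k=k_*$ and $n\ge2$, and assume (H). By \eqref{e:star}, \eqref{e:kstar} and \eqref{e:coef},
\[
\gamma_*=0,\qquad\mu_*>0,\qquad\alpha\ge5/4.
\]
All functions in this section depend only on $\tau$ and $x=x^1$. Up to exponentially small changes of the coefficients, \eqref{e:v} reads $\mathcal N[v]=0$, where
\[
\mathcal N[u]=u_{\tau\tau}-m^2u_{xx}+\kappa u_\tau+(\mu_*-\kappa)u-(h_*+\kappa)u^2-\alpha\frac{u_\tau^2}{1+u}.
\]
Note that $\kappa'=-2\kappa^2$ in both cases of \eqref{e:h}.

\subsection{Step 1: A formal solution with two waves}
Let
\[
\omega(q)=\sqrt{\mu_*+m^2q^2},\qquad\omega_0=\omega(0),\qquad\omega_1=\omega(j),
\]
where $j$ is a positive integer such that $\omega_1/\omega_0$ is irrational. There are arbitrarily large such $j$. Otherwise $m^2/\mu_*=p_1/p_2$ with positive integers $p_1,p_2$, and $(p_2^2+p_1p_2j^2)^{1/2}$ would be an integer for all large $j$. This is impossible, since its second differences in $j$ are positive and tend to zero.

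We work with formal power series in $Z_0,\bar Z_0,Z_1,\bar Z_1,\kappa$, and write $I_l=Z_l\bar Z_l$ and $|Z|^2=I_0+I_1$. Derivatives act by the rules
\begin{equation}\label{e:rules}
\partial_\tau Z_l=\Lambda_l(I_0,I_1,\kappa)Z_l,\qquad\partial_\tau\kappa=-2\kappa^2,\qquad\partial_xZ_1=ijZ_1,\qquad\partial_xZ_0=\partial_x\kappa=0,
\end{equation}
and their complex conjugates. The series $\Lambda_0,\Lambda_1$ are to be found.

\begin{lemma}\label{l:formal}
There are formal series $\Lambda_0,\Lambda_1$ and a real-valued formal series $\Psi$ with $\mathcal N[\Psi]=0$ and the following properties, the $O$-terms being understood termwise.
\begin{enumerate}
\item $\Psi=u_1+u_2+O(|Z|^3+\kappa|Z|^2)$, where $u_1=Z_0+\bar Z_0+Z_1+\bar Z_1$ and $u_2$ is quadratic in $Z,\bar Z$. The coefficients of $Z_1Z_0$ and $Z_1\bar Z_0$ in $u_2$ are, respectively, $\psi_+$ and $\psi_-$, where
\begin{equation}\label{e:psi}
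\psi_\pm=\frac{2(\alpha\omega_0\omega_1\mp h_*)}{\omega_0(2\omega_1\pm\omega_0)}.
\end{equation}
In particular $\psi_->\alpha\ge5/4$.
\item There are real constants $\Omega_{ll'}$ such that
\begin{align}
\re\Lambda_l&=-\kappa/2+O(\kappa^2+\kappa|Z|^2),\label{e:reL}\\
\im\Lambda_l&=\omega_l+\Omega_{l0}I_0+\Omega_{l1}I_1+O(\kappa+|Z|^4).\label{e:imL}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Say that the monomial $Z_0^{a_0}\bar Z_0^{b_0}Z_1^{a_1}\bar Z_1^{b_1}\kappa^e$ has \emph{type} $\ell=(a_0-b_0,a_1-b_1)$. Its degree is the sum of the five exponents. Start with $\Psi=u_1$ and $\Lambda_l=i\omega_l$, so that $\mathcal N[\Psi]$ vanishes in degrees below two.

Suppose $\mathcal N[\Psi]$ vanishes in degrees below $d$, where $d\ge2$. Adding to $\Psi$ a monomial $\mathsf M$ of degree $d$ and type $\ell$ changes $\mathcal N[\Psi]$ by $d_\ell\mathsf M$ plus terms of higher degree, where
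\[
d_\ell=\mu_*+m^2j^2\ell_1^2-(\ell_0\omega_0+\ell_1\omega_1)^2=\omega_0^2(1-\ell_0^2-\ell_1^2)-2\ell_0\ell_1\omega_0\omega_1.
\]
Since $\omega_1/\omega_0$ is irrational, $d_\ell=0$ only for $\ell=(\pm1,0)$ and $(0,\pm1)$. Terms of every other type are removed by correcting $\Psi$.

The remaining terms have the form $\mathsf M'Z_l$ or its conjugate, where $\mathsf M'$ is a multiple of a monomial in $I_0,I_1,\kappa$. Adding $\mathsf M'$ to $\Lambda_l$ changes $\mathcal N[\Psi]$ by $2i\omega_l\mathsf M'Z_l$, its conjugate, and terms of higher degree. So these terms are removed by correcting $\Lambda_l$. This completes the induction. The series $\Psi$ remains real-valued. Every term of $\mathcal N[\Psi]$ contains a factor $Z_l$ or $\bar Z_l$, so every correction to $\Psi$ contains at least two such factors.

Next we claim that, at $\kappa=0$, the coefficients of $\Psi$ are real and those of $\Lambda_l$ are purely imaginary. If this holds at some stage, then $\partial_\tau$ multiplies each monomial by a series with imaginary coefficients. At $\kappa=0$ the operator $\mathcal N$ is even in $\partial_\tau$ and in $\partial_x$, so $\mathcal N[\Psi]$ has real coefficients. The next corrections therefore have the same property, which proves the claim.

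If $\Lambda_{l,\kappa}$ is the coefficient of $\kappa$ in $\Lambda_l$, the terms $\kappa Z_l$ give $2i\omega_l\Lambda_{l,\kappa}+i\omega_l-1=0$. Hence $\re\Lambda_{l,\kappa}=-1/2$, and (2) follows. Finally, the terms $Z_1Z_0$ and $Z_1\bar Z_0$ give
\[
(-\omega_0^2\mp2\omega_0\omega_1)\psi_\pm=2h_*\mp2\alpha\omega_0\omega_1,
\]
which is \eqref{e:psi}.
\end{proof}

\subsection{Step 2: The choice of amplitudes}
If $c\ne3/2$, we fix any $j$ as in Step 1 and put $r_0=r_1=1$. If $c=3/2$, the two waves decay slowly and their frequencies drift. We choose their amplitudes so that the leading drift of the difference cancels.

\begin{lemma}\label{l:tune}
If $c=3/2$ and $j$ is large, there are $r_0,r_1>0$ such that
\begin{equation}\label{e:tune}
(\Omega_{10}-\Omega_{00})r_0+(\Omega_{11}-\Omega_{01})r_1=0.
\end{equation}
\end{lemma}

\begin{proof}
Here $h_*=0$, $\alpha=5/4$ and $\omega_0=1/2$. Let a dot denote $\partial_\tau$ with $\Lambda_l$ replaced by $i\omega_l$. At $\kappa=0$, the cubic terms of $\mathcal N[\Psi]=0$ show that $-2\omega_l\Omega_{ll'}$ is the coefficient of $I_{l'}Z_l$ in $2\alpha\dot u_1\dot u_2-\alpha u_1\dot u_1^2$. The coefficient of $Z_l^2$ in $u_2$ is $\alpha\omega_l^2/(3\omega_0^2)$, and the terms $I_l$ of $u_2$ do not contribute to $\dot u_2$. We obtain
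\begin{align*}
-2\omega_l\Omega_{ll}&=\frac{4\alpha^2\omega_l^4}{3\omega_0^2}-\alpha\omega_l^2,\\
-2\omega_1\Omega_{10}&=2\alpha\omega_0\bigl[(\omega_1+\omega_0)\psi_+-(\omega_1-\omega_0)\psi_-\bigr]-2\alpha\omega_0^2,\\
-2\omega_0\Omega_{01}&=2\alpha\omega_1\bigl[(\omega_1+\omega_0)\psi_++(\omega_1-\omega_0)\psi_-\bigr]-2\alpha\omega_1^2.
\end{align*}
As $j\to\infty$ we have $\psi_\pm=\alpha+O(1/\omega_1)$. Hence
\[
\Omega_{00}=-\tfrac5{24},\qquad\Omega_{10}=O(\omega_1^{-1}),\qquad\Omega_{01}=O(\omega_1^2),\qquad\Omega_{11}\sim-\tfrac{25}6\omega_1^3.
\]
For large $j$, the two coefficients in \eqref{e:tune} have opposite signs.
\end{proof}

The numbers $j,r_0,r_1$ are now fixed.

\subsection{Step 3: The approximate solution}
For a solution of \eqref{e:v} let
\[
E=\bigl(\|v_\tau\|_{H^s}^2+m^2\|v_x\|_{H^s}^2+\mu_*\|v\|_{H^s}^2\bigr)^{1/2}.
\]
By \eqref{e:asym} and the energy identity, there is a constant $C_*$ such that
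\begin{equation}\label{e:back}
|E'|\le C_*\bigl((1+\tau)^{-1}+E\bigr)E
\end{equation}
whenever $E$ is small. Fix $\eta=1/(4+4C_*)$.

We use three parameters, chosen in this order: a large number $L\ge1$, a large integer $R\ge5$, and a small number $\eps>0$. Truncate $\Psi$ and $Z_l\Lambda_l$ at degree $R$, keeping the same names. \emph{From now on, $C$ and the constants in $O(\cdot)$ are independent of $L$, $R$ and $\eps$, provided $\eps$ is small in terms of $L$ and $R$.} This is possible because the terms of degree at most five do not depend on $R$. Each term of higher degree is bounded by the stated remainder times a factor that tends to zero with $\eps$.

Put $\chi=1$ if $c\ne3/2$ and $\chi=\kappa^{1/2}$ if $c=3/2$, so that $\chi'=-\kappa\chi$. Define $\tau_1$ and $T$ by
\begin{equation}\label{e:T}
\tau_1=\eps^{-\eta},\qquad\eps^2T\chi(T)=L\ln(1/\eps).
\end{equation}
For small $\eps$ we have $\tau_1<T$ and $2T\le\eps^{-5}$. Let $z=(z_0,z_1)$ solve
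\[
z_l'=\Lambda_l(|z_0|^2,|z_1|^2,\kappa)\,z_l,\qquad z_l(\tau_1)=\eps\sqrt{r_l\chi(\tau_1)}.
\]
By \eqref{e:reL}, $\bigl(\ln(|z_l|^2/\chi)\bigr)'=O(\kappa^2+\kappa|z|^2)$. Since $\int_{\tau_1}^\infty(\kappa^2+\eps^2\kappa\chi)=O(\eps^\eta)$, a continuity argument gives
\begin{equation}\label{e:amp}
|z_l|^2=\eps^2r_l\chi\,\bigl(1+O(\eps^\eta)\bigr)\qquad\text{for }\tau\ge\tau_1.
\end{equation}
In particular $|z|\le C\eps$, and
\begin{equation}\label{e:int}
\int_{\tau_1}^{2T}(\kappa+|z|^2)\,d\tau\le CL\ln(1/\eps).
\end{equation}

Let $u$ be $\Psi$ evaluated at $Z_0=z_0$, $Z_1=z_1e^{ijx}$ and $\kappa=\kappa(\tau)$. These functions obey \eqref{e:rules}. So $\mathcal N[u]$ is an analytic function of $(Z,\bar Z,\kappa)$ vanishing to order $R+1$. On $[\tau_1,2T]$ we have $|z|+\kappa\le C\eps^\eta$, and $e^{-\delta_0\tau}$ is smaller than any fixed power of $\eps$. Therefore $u$ satisfies \eqref{e:v} on this interval up to an error of $H^s$ norm at most $\eps^{\eta R}$.

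\subsection{Step 4: The exact solution}
Let $v$ be the smooth solution of \eqref{e:v} with the same data as $u$ at $\tau_1$.

\begin{proposition}\label{p:exact}
If $R$ is large in terms of $L$, and $\eps$ is small, then $v$ exists on $[\tau_0,2T]$, and
\[
\|v\|_{X^s}\le\eps^{1/2}\ \text{ on }[\tau_0,\tau_1],\qquad\|v-u\|_{X^s}\le C\eps^6\ \text{ on }[\tau_1,2T].
\]
\end{proposition}

\begin{proof}
\underline{(1) Backward in time.} We have $E(\tau_1)\le C\eps$. As long as $E\le\eps^{1/2}$, integrating \eqref{e:back} backward gives
\[
E\le C\eps\,(1+\tau_1)^{C_*}\exp\bigl(C_*\eps^{1/2}\tau_1\bigr)\le C\eps^{3/4}.
\]
By continuity this holds on $[\tau_0,\tau_1]$, which proves the first estimate.

\underline{(2) Forward in time.} Put $w=v-u$ and $\dot u_1=\sum_li\omega_l(Z_l-\bar Z_l)$. Then $u=u_1+O(|z|^2)$ and $u_\tau=\dot u_1+O(|z|^2+\kappa|z|)$ in $H^s$. By \eqref{e:amp}, $e^{-\delta_0\tau}\le|z|^2$ on $[\tau_1,2T]$. Hence, while $w$ is small,
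\begin{gather}
w_{\tau\tau}-m^2w_{xx}+\mu_*w=2h_*u_1w+2\alpha\dot u_1w_\tau+\mathcal R,\label{e:w}\\
\|\mathcal R\|_{H^s}\le C\bigl(\kappa+|z|^2+\|w\|_{X^s}\bigr)\|w\|_{X^s}+\eps^{\eta R}.\label{e:R}
\end{gather}
The first two terms on the right of \eqref{e:w} have coefficients of size $|z|$, which is too large for Gr\"onwall's inequality. We remove them by a normal form.

Let $D=-i\partial_x$ and
\[
W=\bigl(w_\tau+i\omega(D)w,\ w_\tau-i\omega(D)w\bigr),\qquad\mathsf H=\operatorname{diag}\bigl(\omega(D),-\omega(D)\bigr).
\]
The norm $\|W\|_{H^s}$ is equivalent to $\|w\|_{X^s}$, and \eqref{e:w} becomes
\[
W_\tau=i\mathsf HW+\sum_{p=1}^4y_pB_pW+(\mathcal R,\mathcal R).
\]
Here $(y_p,\nu_p,q_p)$ runs through the triples
\[
(z_0,\omega_0,0),\quad(\bar z_0,-\omega_0,0),\quad(z_1,\omega_1,j),\quad(\bar z_1,-\omega_1,-j).
\]
The operator $B_p$ is a fixed, bounded $2\times2$ Fourier multiplier followed by multiplication by $e^{iq_px}$. Also $y_p'=\bigl(i\nu_p+O(\kappa+|z|^2)\bigr)y_p$.

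We solve
\begin{equation}\label{e:homol}
i(\nu_pS_p+S_p\mathsf H-\mathsf HS_p)=B_p
\end{equation}
by dividing each matrix entry of $B_p$ at frequency $q$ by the corresponding number
\[
i\bigl(\nu_p\pm\omega(q)\pm\omega(q+q_p)\bigr).
\]
These numbers never vanish, because $|\nu_p|=\omega(q_p)$, the function $\omega$ is even, and $\omega(q+q')<\omega(q)+\omega(q')$ for all $q,q'$. As $|q|\to\infty$, their moduli have lower limit at least $\omega(q_p)-|mq_p|>0$. So they are bounded away from zero, and $S_p$ is bounded on $H^s$.

Set $\widetilde W=W-\sum_py_pS_pW$. For small $\eps$ its norm is equivalent to that of $W$. By \eqref{e:homol}, the terms linear in $y_p$ cancel in $\widetilde W_\tau-i\mathsf H\widetilde W$, and what remains obeys the bound \eqref{e:R} up to a constant. Since $\mathsf H$ is self-adjoint on $H^s$,
\[
\frac d{d\tau}\|\widetilde W\|_{H^s}\le C\bigl(\kappa+|z|^2+\eps^6\bigr)\|\widetilde W\|_{H^s}+C\eps^{\eta R}
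\]
as long as $\|W\|_{H^s}\le\eps^6$. Now $W(\tau_1)=0$ and $2T\le\eps^{-5}$, so \eqref{e:int} and Gr\"onwall's inequality give
\[
\|W\|_{H^s}\le C\eps^{\eta R-5-CL}.
\]
Choose $R$ so that the exponent is at least $7$. The continuity argument then closes on $[\tau_1,2T]$.
\end{proof}

\subsection{Step 5: Proof of Theorem \ref{t:unstable}(3)}
For small $\eps$, Proposition \ref{p:exact} shows that Lemma \ref{l:fourier} applies to $v$ with any $T_2\le2T$. Expanding $\ln(1+v)=v-v^2/2+O(v^3)$ and using Lemma \ref{l:formal}, we find on $[T,2T]$ that
\begin{equation}\label{e:g}
g=z_1+(\psi_+-1)z_1z_0+(\psi_--1)z_1\bar z_0+O\bigl(|z|^3+\kappa|z|^2+\eps^6\bigr).
\end{equation}
The argument of $z_1\bar z_0$ has derivative $\Theta=\im(\Lambda_1-\Lambda_0)$. We choose
\[
\nu=\Theta(T)=\omega_1-\omega_0+o(1)\qquad\text{as }\eps\to0.
\]
Since $0<\omega_1-\omega_0<|m|j$, this value is allowed in \eqref{e:fourier} and is bounded away from zero.

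\underline{(1) The resonant term.} We claim that
\begin{equation}\label{e:phase}
|\Theta-\nu|\le C/T\qquad\text{on }[T,2T].
\end{equation}
If $c\ne3/2$, then $\kappa=0$ and \eqref{e:reL} shows that $|z_0|$ and $|z_1|$ are constant. So $\Theta$ is constant. If $c=3/2$, then \eqref{e:imL}, \eqref{e:tune} and \eqref{e:amp} give
\[
\Theta=\omega_1-\omega_0+O\bigl(\kappa+\eps^\eta|z|^2\bigr).
\]
On $[T,2T]$ we have $\kappa\le C/T$ and $|z|^2\le CL\ln(1/\eps)/T$, which proves the claim.

Fix $\vartheta\in(0,1)$ with $C\vartheta\le1$, where $C$ is the constant in \eqref{e:phase}, and let $\mathcal J=[T,(1+\vartheta)T]$. The argument of $z_1\bar z_0e^{-i\nu\tau}$ varies by at most $1$ on $\mathcal J$. By \eqref{e:amp} and \eqref{e:T},
\begin{equation}\label{e:res}
\Bigl|\int_{\mathcal J}z_1\bar z_0e^{-i\nu\tau}d\tau\Bigr|\ge\cos(1)\int_{\mathcal J}|z_0z_1|\,d\tau\ge C^{-1}L\ln(1/\eps).
\end{equation}

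\underline{(2) The other terms.} Let $y$ be $z_1e^{-i\nu\tau}$ or $z_1z_0e^{-i\nu\tau}$. Then $y'=\bigl(i\nu'+O(\kappa+|z|^2)\bigr)y$, where the constant $\nu'$ tends to $\omega_0$ or $2\omega_0$, respectively, as $\eps\to0$. Integrating this equation and using \eqref{e:int}, we obtain
\[
\Bigl|\int_{\mathcal J}y\,d\tau\Bigr|\le C\eps+C\eps\int_{\mathcal J}(\kappa+|z|^2)\,d\tau\le C\eps L\ln(1/\eps).
\]
The integral over $\mathcal J$ of the remainder in \eqref{e:g} satisfies the same bound, by \eqref{e:int} and $T\le\eps^{-5}$.

\underline{(3) Conclusion.} Recall that $\psi_--1>1/4$ and $2T\le\eps^{-5}$. Combining \eqref{e:g}, \eqref{e:res} and \eqref{e:fourier} gives
\[
(C^{-1}-C\eps)L\ln(1/\eps)\le\Bigl|\int_{\mathcal J}ge^{-i\nu\tau}d\tau\Bigr|\le C\ln(1/\eps).
\]
The constants do not depend on $L$. Choose $L$ large, then $R$ as in Proposition \ref{p:exact}, and then $\eps$ small. The inequality fails, so (H) is false.\qed

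\appendix

\section{Tools of analysis}\label{s:app}

\subsection{A differential inequality}

\begin{lemma}\label{l:ric}
Let $\phi\in C^2([r_1,r_2))$, where $r_2\le\infty$. Suppose that $\phi\to+\infty$ as $r\to r_2$, and that
\[
\phi''\ge\eps e^\phi-C(1+\phi'^2)
\]
near $r_2$, with constants $\eps,C>0$. Then $r_2<\infty$, and $\phi'\ge\eps'e^{\phi/2}$ near $r_2$ for some $\eps'>0$.
\end{lemma}

\begin{proof}
Near $r_2$ we have $\phi''>0$ at every zero of $\phi'$. Also $\phi'>0$ at points arbitrarily close to $r_2$. Hence $\phi'>0$ near $r_2$, and $Z=\phi'^2$ is a function of $\phi$. For large $\phi$,
\[
\frac{dZ}{d\phi}=2\phi''\ge\eps e^\phi-2CZ.
\]
Multiplying by $e^{2C\phi}$ and integrating gives $Z\ge\eps'^2e^\phi$ for large $\phi$. Thus $\int^\infty d\phi/\phi'<\infty$, which means $r_2<\infty$.
\end{proof}

\subsection{Local existence}
We use the following standard facts about \eqref{e:v} for $s>n/2$. Data in $X^s$ with $\min(1+v)>0$ give a unique solution that is continuous in $X^s$, forward and backward in time. It continues as long as its $X^s$ norm is bounded and $1+v$ is bounded away from zero. It is smooth if the data are smooth.

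To see this, note that $v_{\tau\tau}-m^2\Delta v+v=0$ generates a unitary group on $X^s$. The remaining terms of \eqref{e:v} define a map from $X^s$ to $H^s$ that is Lipschitz on bounded sets on which $1+v$ is bounded away from zero. Duhamel's formula and the contraction principle give existence, uniqueness and continuation. Higher regularity persists by the Moser estimates \cite[Chapter 13]{Taylor}.

\begin{thebibliography}{99}

\bibitem{BBP} M. Berti, L. Biasco and M. Procesi, \emph{KAM for reversible derivative wave equations}, Arch. Ration. Mech. Anal. \textbf{212} (2014), 905--955.

\bibitem{BOO} F. Beyer, T. A. Oliynyk and J. A. Olvera-Santamar\'ia, \emph{The Fuchsian approach to global existence for hyperbolic equations}, Comm. Partial Differential Equations \textbf{46} (2021), 864--934.

\bibitem{Bonnor} W. B. Bonnor, \emph{Jeans' formula for gravitational instability}, Mon. Not. R. Astron. Soc. \textbf{117} (1957), 104--117.

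\bibitem{Jeans} J. H. Jeans, \emph{The stability of a spherical nebula}, Philos. Trans. Roy. Soc. London Ser. A \textbf{199} (1902), 1--53.

\bibitem{KL} I. Kadar and W. Li, \emph{Scattering and stability for ODE-type blow-up surfaces for focusing nonlinear wave equations}, arXiv:2602.02715.

\bibitem{Koch} H. Koch, \emph{Transport and instability for perfect fluids}, Math. Ann. \textbf{323} (2002), 491--523.

\bibitem{Liu} C. Liu, \emph{Blowups for a class of second order nonlinear hyperbolic equations: A reduced model of nonlinear Jeans instability}, Math. Ann. \textbf{393} (2025), 317--363; arXiv:2208.06788.

\bibitem{LiuQ} C. Liu, \emph{The emergence of nonlinear Jeans-type instabilities for quasilinear wave equations}, arXiv:2409.02516.

\bibitem{LS} C. Liu and Y. Shi, \emph{The emergence of nonlinear Jeans-type instabilities for quasilinear wave equations. II: Generalizations}, arXiv:2511.06289.

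\bibitem{Oliynyk} T. A. Oliynyk, \emph{Future stability of the FLRW fluid solutions in the presence of a positive cosmological constant}, Comm. Math. Phys. \textbf{346} (2016), 293--312.

\bibitem{Peebles} P. J. E. Peebles, \emph{The Large-Scale Structure of the Universe}, Princeton University Press, 1980.

\bibitem{Ralston} J. V. Ralston, \emph{Solutions of the wave equation with localized energy}, Comm. Pure Appl. Math. \textbf{22} (1969), 807--823.

\bibitem{RT} J. Rauch and M. Taylor, \emph{Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. \textbf{24} (1974), 79--86.

\bibitem{Schneider} G. Schneider, \emph{Justification of modulation equations for hyperbolic systems via normal forms}, NoDEA Nonlinear Differential Equations Appl. \textbf{5} (1998), 69--82.

\bibitem{Shatah} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

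\bibitem{Speck} J. Speck, \emph{Stable ODE-type blowup for some quasilinear wave equations with derivative-quadratic nonlinearities}, Anal. PDE \textbf{13} (2020), 93--146.

\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
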